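# Exact finite-density corrections to the unitary Fermi gas in single-site and cluster dynamical mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Dynamical Mean-Field Theory (DMFT) of the attractive Hubbard model approaches zero density, with no approximation on the impurity problem. For any density of states with a three-dimensional band edge, and any finite cluster of the dynamical cluster approximation, the dilute superfluid solution at unitarity has energy $\xi=0.5906+k_F(0.2732\,r_e+0.3537\,a_c)+O(k_F^2)$ in units of the free-gas energy. Here $r_e$ is the effective range and $a_c<0$ is an explicit cluster scattering length. We prove this formula, its analogues for the chemical potential and the order parameter, and its extension to the whole BCS-BEC crossover. For three standard lattices the slope is 2.6 to 7.7 times that of static mean-field. No finite cluster changes the zero-density limit, and $|a_c|$ grows linearly with the side of the cluster.

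## I. Introduction

A two-component Fermi gas with infinite scattering length $a_s$ has a ground-state energy equal to a universal fraction $\xi$ of that of the free gas. Leggett's mean-field (MF) theory [1] gives $\xi=0.5906$, and quantum Monte Carlo gives $0.372(5)$ [2]. Many calculations reach this regime by lowering the filling $n$ of a Hubbard model, so they depend on the size and form of the finite-density corrections.

DMFT [3] is suited to this question because it works in the thermodynamic limit. Barnea [4] applied it to the unitary gas and extrapolated to a value different from Leggett's. Privitera, Capone and Castellani [5] reached much lower densities on three lattices and found large, lattice-dependent corrections. They also argued that DMFT returns to static MF as $n\to0$, because its local scattering length is finite. Their evidence was numerical and diagrammatic, and they gave no law for the approach.

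Privitera and Capone [6] later found $n^{1/3}$ corrections within static MF, analytically for one lattice and by fits for two others. Werner and Castin [7] argued that the leading correction of the full lattice model is linear in two lengths, with many-body coefficients not known in closed form. The dynamical cluster approximation (DCA) [8] has been applied to the unitary gas numerically [9]. To our knowledge no controlled dilute expansion of superfluid DMFT or DCA has been given.

Here we derive that expansion with error bounds. Up to relative order $k_F^2$, the theory is static MF with the Hartree coupling replaced by a cluster $T$ matrix. The coupling is not weak, and the only small parameter is the density.

The dominance of ladders at low density goes back to Galitskii and Kanamori [10], and local $T$-matrix approximations were used for the attractive model in Ref. [11]. Our task is to control everything else in a self-consistent superfluid bath. One step, Lemma 2, is a version of the stability bound that Goto [12] obtained from Lieb's spin-reflection positivity [13]. Fixed-point methods were applied to DMFT with a perturbative solver in Ref. [14].

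Section II defines the model, and Sec. III expands the static equations. Section IV states and proves the main theorem. Section V evaluates it for specific lattices and for large clusters, and Sec. VI concludes.

## II. The attractive Hubbard model near the unitary limit

We set $\hbar$ and the lattice spacing to one and consider
$$\sum_{k\sigma}(\epsilon_k-\mu)n_{k\sigma}-u\sum_i n_{i\uparrow}n_{i\downarrow},\qquad u>0 .$$
The normalized density of states (DOS) $D$ has bounded support in $\epsilon\ge0$. Near zero it satisfies $D=D_f\,[1+O(\epsilon)]$, where $D_f=c\sqrt\epsilon$ and $c=(2m)^{3/2}/4\pi^2$. Integrals containing a DOS run over $\epsilon>0$. The scattering length and the effective range are given by
$$\frac1u=\Pi-\frac{m}{4\pi a_s},\quad \Pi=\int\frac{D}{2\epsilon},\qquad r_e=-\frac{2\pi J}{m^2},\quad J=\int\frac{D-D_f}{\epsilon^2}. \tag{1}$$
We put $k_F=(3\pi^2n)^{1/3}$ and $E_F=k_F^2/2m$, and let $n\to0$ at fixed $y=1/k_Fa_s$. Unitarity is $y=0$.

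In DCA the Brillouin zone is cut into $N_c=L^3$ cubes centered at the cluster momenta $K$. Each has a normalized DOS $D_K$, and $D=\overline{D_K}$, where the bar is the average over $K$. We assume that $D_K=D_{-K}$, and that $D_K$ vanishes near $\epsilon=0$ for $K\ne0$. Single-site DMFT is the case $L=1$. Define
$$\Pi_c=\overline{\iint\frac{D_K(\epsilon)D_K(\epsilon')}{\epsilon+\epsilon'}},\qquad U_{\rm eff}=-\frac1{\Pi-\Pi_c},\qquad a_c=\frac{mU_{\rm eff}}{4\pi}. \tag{2}$$
The length $a_c$ is finite and negative, because
$$\Pi-\Pi_c=\overline{\iint D_K(\epsilon)D_K(\epsilon')\frac{(\epsilon-\epsilon')^2}{4\epsilon\epsilon'(\epsilon+\epsilon')}}>0. \tag{3}$$
For $L=1$, $|a_c|$ is the local scattering length of Ref. [5].

## III. A first step: static mean-field

Let $E=\sqrt{(\epsilon-\mu)^2+\Delta^2}$, $\delta=\sqrt\Delta$ and $t=\mu/\Delta$. The lattice grand potential without the Hartree term, and its continuum version, are
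$$\Omega_{MF}=\frac{\Delta^2}u+\int D\,(\epsilon-\mu-E),\qquad \Omega_L=-\frac{m\Delta^2}{4\pi a_s}+\int D_f\Big(\epsilon-\mu-E+\frac{\Delta^2}{2\epsilon}\Big).$$
With $E_x=\sqrt{(x-t)^2+1}$, set
$$I(t)=\int_0^\infty\!\sqrt x\Big(\frac1{E_x}-\frac1x\Big)dx,\qquad F(t)=\int_0^\infty\!\sqrt x\Big(1-\frac{x-t}{E_x}\Big)dx .$$
For bounded $t$,
$$\frac1{2E}-\frac1{2\epsilon}=\frac{\mu}{2\epsilon^2}+O\Big(\frac{\Delta^2}{\epsilon^2(\epsilon+\Delta)}\Big).$$
The other two integrands expand in the same way, with one and two more powers of $\Delta$ in the remainder. Integrating against $D-D_f$ gives
$$\begin{aligned}\int\frac D{2E}-\frac1u&=\frac m{4\pi a_s}+\frac c2\,\delta I(t)+\frac{J\mu}2+O(\delta^3),\\ \int D\Big(1-\frac{\epsilon-\mu}E\Big)&=c\,\delta^3F(t)+\frac{J\Delta^2}2+O(\delta^5),\\ \Omega_{MF}&=\Omega_L-\frac{J\mu\Delta^2}2+O(\delta^7).\end{aligned}\tag{4}$$

Leggett's equations set the first line to zero and the second to $n$, dropping $J$ and the remainders. Integration by parts gives $I'>0$, $I=2(tI'-F')$ and $F=\frac23(I'+tF')$. Hence the Jacobian of $(\delta I,\delta^3F)$ with respect to $(\mu,\Delta)$ is $I'^2+F'^2>0$, and $I/F^{1/3}$ is strictly increasing. The solution $(\mu_0,\Delta_0)=E_F(\tilde\mu,\tilde\Delta)$ is therefore unique and nondegenerate. It is the stationary point of $\Omega_L+\mu n$, whose value there is $e_0=\frac35\xi_0nE_F$.

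Suppose that $(\mu_*,\Delta)$, with $\mu_*/\Delta$ bounded and $E_*=E|_{\mu=\mu_*}$, satisfies
$$\frac1u=\int\frac D{2E_*}+O(k_F^3),\qquad n=\int D\Big(1-\frac{\epsilon-\mu_*}{E_*}\Big)+O(k_F^5). \tag{5}$$
Then it lies within $O(k_F^3)$ of $(\mu_0,\Delta_0)$, and linearizing (4) fixes it up to $O(k_F^4)$.

At unitarity $\tilde\mu=\xi_0=0.5906$ and $\tilde\Delta=0.6864$. At $t_0=\xi_0/\tilde\Delta$ we have $F'=t_0I'$ and $F=\frac23(1+t_0^2)I'=\frac43\tilde\Delta^{-3/2}$. The linearized equations are
$$t-t_0=-\frac{\delta Jt_0}{cI'},\qquad n=c\delta^3F(t_0)+\delta^4J\big(\tfrac12-t_0^2\big).$$
To leading order $\delta J/cF=-\frac{3\pi}8\tilde\Delta^2k_Fr_e$. Up to $O(k_F^2)$, therefore,
$$\frac{\mu_*}{E_F}=\xi_0\Big[1+\frac{3\pi}8\tilde\Delta^2k_Fr_e\Big],\qquad \frac\Delta{E_F}=\tilde\Delta\Big[1-\frac\pi8(2\xi_0^2-\tilde\Delta^2)k_Fr_e\Big]. \tag{6}$$
In static MF, $\mu=\mu_*-un/2$.

## IV. Dynamical mean-field theory in the dilute regime

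### A. The formalism and the main result

We work at zero temperature in Nambu notation. The self-energy is $\Sigma_K(z)=\Delta\sigma_1+R_K(z)$, with $\Delta>0$ and $R_{K,12}(\infty)=0$. We take $R$ to be *causal*. This means that $R_K-R_K(\infty)$ is the Stieltjes transform of a finite positive measure with values in real symmetric matrices, that $R_K=R_{-K}$, and that $\sigma_2R_K(z)\sigma_2=-R_K(-z)$. With $h_\epsilon=(\epsilon-\mu)\sigma_3+\Delta\sigma_1$, define
$$G_{K\epsilon}=(z-h_\epsilon-R_K)^{-1},\qquad G_K=\int D_KG_{K\epsilon},\qquad \mathcal G_K=(G_K^{-1}+R_K)^{-1}.$$

The impurity Hamiltonian is $H=H_0+V$. Here $H_0$ is quadratic and has Green's function $\mathcal G$ on the cluster sites $x$, and
$$V=-u\sum_x(B_x+f)^\dagger(B_x+f),\qquad B_x=d_{x\downarrow}d_{x\uparrow},\qquad f=\Delta/u .$$
This is the usual impurity model, with the static pairing field added to $H_0$ and subtracted from the interaction. Let $G_{\rm imp}$ be its ground-state Green's function and $R^{\rm imp}=\mathcal G^{-1}-G_{\rm imp}^{-1}$. Self-consistency means $R^{\rm imp}=R$, which implies $\langle B_x\rangle=-f$. As in Ref. [5], the energy per site $e$ is the lattice kinetic energy plus $-u\langle n_\uparrow n_\downarrow\rangle$.

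Fix any $M>|\tilde\mu|/\tilde\Delta$. We call $(\mu,\Delta,R)$ *regular* if $|\mu|\le M\Delta$, and $R$ is analytic with $\|R\|\le\Delta/10$ in the strip $|\mathrm{Re}\,z|\le2\Delta/3$. This selects the gapped superfluid branch.

**Theorem.** *Fix the $D_K$ and $y$. For every sufficiently small $n$ there is a regular solution of density $n$. For every such solution, $\mu_*=\mu-U_{\rm eff}\,n/2$ and $\Delta$ satisfy Eqs. (5), and*
$$e=e_0+\frac{m^2}{4\pi}r_e\mu_0\Delta_0^2+\frac{U_{\rm eff}}4n^2+O(k_F^7),\qquad \langle n_\uparrow n_\downarrow\rangle=\frac{\Delta^2}{u^2}+O(k_F^6). \tag{7}$$

Constants below depend only on the $D_K$, $y$ and $M$. A solution has $\Delta\le u\sqrt n$, so we may assume that $\delta$ is small and that $u$ is close to $1/\Pi$.

### B. The effective bath

Let $(\mu,\Delta,R)$ be regular, but not necessarily self-consistent. Put $Z=|z|+\epsilon+\Delta$ and $\omega=\mathrm{Im}\,z$. In the strip $\|G_{K\epsilon}\|\le C/Z$, and
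$$\int\frac{D_K}Z\le\frac C{1+|z|},\qquad \int\!d\omega\!\int\frac{D_K}{Z^2}\le C,\qquad \int\!d\omega\!\int\frac{D_K}{Z^3}\le\begin{cases}C/\delta,&K=0,\\ C,&K\neq0.\end{cases} \tag{8}$$
Thus $\mathcal G=G(1+RG)^{-1}$ is analytic in the strip.

The function $\mathcal G$ is also causal (compare Ref. [8]). Indeed, let $P_c$ project $L^2(D_K)$ on the constants. Then $\mathcal G_K$ is the compression of $[z-h_\epsilon-R_K(1-P_c)]^{-1}$ to the range of $P_c$. Therefore
$$\mathcal G_K(z)=\int_{x\ge2\Delta/3}\Big[\frac{\rho_K(dx)}{z-x}+\frac{\sigma_2\rho_K(dx)\sigma_2}{z+x}\Big],\qquad\rho_K\ge0 .$$

Let $g_K(\tau)$, $p_K(\tau)$ and $\varphi_K(\tau)$ be the Laplace transforms of the 11, 22 and 12 entries of $\rho_K$. For $\tau>0$, $p_K$ and $-\varphi_K$ are the integrals of $\mathcal G_{K,11}(i\omega)$ and $\mathcal G_{K,12}(i\omega)$ against $e^{i\omega\tau}d\omega/2\pi$. Define $p^G,\varphi^G$ in the same way from $G$, so that the lattice density is $2\overline{p^G_K(0)}$. Subscripts $xy$ denote Fourier transforms on the cluster.

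Call a function *forward* if it is bounded and analytic for $\mathrm{Re}\,z<0$, and real for $z<0$. A forward term of size $O(1/|z|)$ in the 11 entry does not contribute to $p$.

**Lemma 1.** *(a) We have $p_K,|\varphi_K|\le C\delta^2$ and $\int g_K\,d\tau\le C$. For $s=0$ and $s=\Delta$,*
$$\int_0^\infty e^{s\tau}g_{xy}^2\,d\tau=\Pi^0_{xy}+O(\delta),$$
*where $\Pi^0$ is symmetric, with nonnegative entries and row sums $\Pi_c$.*

*(b) Suppose that $\|R_K-R^d_K\|\le\lambda_2$ on the imaginary axis, where $R^d_K=\mathrm{diag}[r_K(z),-r_K(-z)]$ and $r_K$ is forward with $|r_K|\le\lambda_1\le\Delta/5$. Then for $|\mu_*-\mu|\le\Delta/5$,*
$$p_K=\int \frac{D_K}2\Big(1-\frac{\epsilon-\mu_*}{E_*}\Big)e^{-E_*\tau}+O(\lambda),\qquad \varphi_K=\int\frac{D_K\Delta}{2E_*}e^{-E_*\tau}+O(\lambda),$$
$$\lambda=\lambda_2+\delta^2\lambda_1+\Delta\int\!d\omega\!\int D_K\frac{|r_K(i\omega)-\mu+\mu_*|}{Z^3}.$$
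*The same holds for $p^G$ and $\varphi^G$. If $\mu_*=\mu$, then $\lambda\le C(\lambda_2+\delta\lambda_1)$.*

*Proof.* (a) The inverse of $G_{K\epsilon}$ differs from $z-(\epsilon+\Delta)\sigma_3$ by $O(\Delta)$. So $G_K$ and $\mathcal G_K$ differ from $\int D_K[z-(\epsilon+\Delta)\sigma_3]^{-1}$ by $O(\beta_K)$, where $\beta_K=\Delta\int D_K/Z^2$. We have $\beta_K\le C\delta$ and $\int\beta_K\,d\omega\le C\delta^2$. This bounds $p$ and $\varphi$, and then $\int g_K=-\mathcal G_{K,11}(0)+\int p_K\le C$.

Let $g^0_K=\int D_Ke^{-\epsilon\tau}\le C(1+\tau)^{-3/2}$. By Plancherel's theorem on the line $\mathrm{Re}\,z=s/2$, the function $e^{s\tau/2}g_K$ is within $O(\delta^{3/2})$ of $e^{(s/2-\Delta)\tau}g^0_K$ in $L^2$. It is therefore within $O(\delta)$ of $g_K^0$. Take $\Pi^0_{xy}=\int(g^0_{xy})^2d\tau$, and use Parseval's identity for the row sums.

(b) Replacing $R$ by $R^d$ in $G$ changes $p^G$ and $\varphi^G$ by $O(\lambda_2)$, by (8). Let
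$$\hat G_{K\epsilon}=[z-(\epsilon+\Delta)\sigma_3-R_K^d]^{-1}.$$
This matrix is diagonal with a forward 11 entry, so it contributes to neither $p$ nor $\varphi$. The difference $G_{K\epsilon}-\hat G_{K\epsilon}$ is $O(\Delta/Z^2)$, and its derivative with respect to $R^d$ is $O(\Delta/Z^3)$. In this difference replace $r_K$ by the constant $\mu-\mu_*$. This produces the static propagator at $\mu_*$, and costs the last term of $\lambda$.

Finally, in $\mathcal G-G=-GRG(1+RG)^{-1}$ replace $G_K$ by $\int D_K\hat G_{K\epsilon}$ and $R$ by $R^d$. The error integrates to $O(\lambda_2+\delta^2\lambda_1)$. The result is again diagonal with a forward 11 entry. ∎

Each $g_K$ is decreasing and integrable, so $g_*=\max_Kg_K\le C/(1+\tau)$.

### C. Solution of the impurity model

The measures $\rho_K$ define a real Hilbert space, an operator $h\ge2\Delta/3$ on it, and vectors $\alpha_x,\beta_x$ with
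$$g_{xy}=\langle\alpha_x,e^{-\tau h}\alpha_y\rangle,\qquad p_{xy}=\langle\beta_x,e^{-\tau h}\beta_y\rangle,\qquad \varphi_{xy}=\langle\alpha_x,e^{-\tau h}\beta_y\rangle .$$
Then $H_0$ is the second quantization of $h$, with annihilators $\gamma_\sigma(v)$, vacuum $|0\rangle$ and number operator $\hat N$. Write $a_{x\sigma}=\gamma_\sigma(\alpha_x)$ and $b_{x\sigma}=\gamma_\sigma(\beta_x)$. Omitting $x$,
$$d_\uparrow=a_\uparrow-b^\dagger_\downarrow,\quad d_\downarrow=a_\downarrow+b_\uparrow^\dagger,\qquad B+f=A+\sum_\sigma b^\dagger_\sigma a_\sigma-b^\dagger_\uparrow b^\dagger_\downarrow+\eta, \tag{9}$$
where $A=a_\downarrow a_\uparrow$ and $\eta=f-\varphi_{xx}(0)$. Only $A$ is not small, so we treat $H_1=H_0-u\sum_xA_x^\dagger A_x$ exactly.

**Lemma 2.** *There is a fixed $\theta<1$ such that $u\sum_xA_x^\dagger A_x\le\theta(H_0-\Delta\hat N/2)$. Hence $H_1\ge(1-\theta)H_0$ and $H_1\ge\Delta\hat N/2$.*

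*Proof.* Following Lieb, write a unit vector $\Phi$ with fixed particle numbers as a matrix $W$, with rows for spin up and columns for spin down. Let $\varrho_\uparrow=WW^\dagger$ and $\varrho_\downarrow=W^\dagger W$, with one-body density matrices $\Gamma_\sigma$. Polar decomposition and Hölder's inequality for Schatten norms give
$$\|A_x\Phi\|=\|a_xWa_x^\dagger\|_2\le\|a_x\varrho_\uparrow^{1/4}\|_4\,\|a_x\varrho_\downarrow^{1/4}\|_4 .$$

Consider the analytic function $\zeta\mapsto\gamma(\Gamma^{-\bar\zeta/2}v)\varrho^{\zeta/2}$, adding a vanishing positive constant to $\Gamma$ if needed. It is bounded by $\|v\|$ in operator norm on $\mathrm{Re}\,\zeta=0$, and in Hilbert-Schmidt norm on $\mathrm{Re}\,\zeta=1$. Interpolation at $\zeta=1/2$ gives $\|\gamma(v)\varrho^{1/4}\|_4^2\le\langle v,\Gamma^{1/2}v\rangle$. Thus
$$\sum_x\|A_x\Phi\|^2\le\tfrac12\sum_{\sigma,x}\langle\alpha_x,\Gamma_\sigma^{1/2}\alpha_x\rangle^2 .$$

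Put $h'=h-\Delta/2$ and regard $\Gamma_\sigma^{1/2}$ as a two-body wave function. The matrix
$$\langle\alpha_x\otimes\alpha_x,(h'\otimes1+1\otimes h')^{-1}\alpha_y\otimes\alpha_y\rangle=\int e^{\Delta\tau}g_{xy}^2\,d\tau$$
has norm $\Pi_c+O(\delta)$ by Lemma 1. So the last sum is at most $[\Pi_c+O(\delta)]\sum_\sigma\mathrm{Tr}\,h'\Gamma_\sigma$. Since $u\Pi_c\to\Pi_c/\Pi<1$, the lemma follows. ∎

Set $\nu=\max_Kp_K(0)+|\eta|$. By Lemma 1, $\nu\le C\delta^2$.

**Lemma 3.** *$H$ has a unique ground state $\Psi$, and $\|(B_x+f)\Psi\|\le C\nu$. The function $R^{\rm imp}$ is causal, has total spectral weight $O(\nu)$, and has no spectrum in $(-3\Delta/4,3\Delta/4)$. On the imaginary axis*
$$R_K^{\rm imp}=\mathrm{diag}[r_K(z),-r_K(-z)]+S\sigma_1+O(\nu^{3/2}),$$
*where $r_K$ is forward, $S=R^{\rm imp}_{K,12}(\infty)=-u\langle B_x+f\rangle$, and $|r_K|+|S|\le C\nu$.*

*Proof. Ground state.* For $\Phi\perp|0\rangle$ let $\|\Phi\|_\pm=\|H_0^{\pm1/2}\Phi\|$. Then $\|\Phi\|\le C\|\Phi\|_+/\delta$. Also $\|a\Phi\|\le C\|\Phi\|_+$, because $\int g\le C$, and $\|b\|^2\le\nu$. Equation (9) gives
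$$\|d\Phi\|\le C\|\Phi\|_+,\qquad\|(B+f-A)\Phi\|\le C\nu^{1/2}\|\Phi\|_+,\qquad\|(B+f)|0\rangle\|\le C\nu. \tag{10}$$
So $H=H_1+O(\nu^{1/2})H_0\ge\Delta/C$ as forms on the complement of $|0\rangle$, while $\langle0|H|0\rangle\le0$. There is therefore a unique ground state $\Psi\propto|0\rangle+\chi$, with $\chi\perp|0\rangle$, energy $E_0\le0$ and gap at least $\Delta/C$.

The eigenvalue equation gives $\langle\chi,(H-E_0)\chi\rangle=-\langle\chi|V|0\rangle\le C\nu\|\chi\|_+$. Hence
$$\|\chi\|_+\le C\nu,\quad\|\chi\|\le C\nu^{1/2},\quad E_0=O(\nu^2),\quad\|(B+f)\Psi\|\le C\nu,\quad d_\downarrow\Psi=b_\uparrow^\dagger|0\rangle+O(\nu).$$
On odd states, $\hat H=H-E_0=H_1+O(\nu^{1/2})H_0$. The commutators $q_\sigma=[d_\sigma,V]$ are $q_\uparrow=-ud^\dagger_\downarrow(B+f)$ and $q_\downarrow=ud_\uparrow^\dagger(B+f)$. By (10) and duality,
$$\|q\Psi\|_-\le C\nu,\qquad\|q^\dagger\Psi\|_-\le C\nu^{1/2}. \tag{11}$$
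The ordinary norms of these vectors are $O(\nu^{1/2})$.

*Self-energy.* We use the standard projection method. All operators are real, so we complexify only to form resolvents. Let $\mathcal L=\hat H\oplus(-\hat H)$ act on the states with $S_z=\frac12$ and $S_z=-\frac12$. For a pair $v=(v_+,v_-)$ of one-particle vectors, set
$$O_v=\gamma^\dagger_\uparrow(v_+)+\gamma_\downarrow(v_-),\qquad \mathcal Jv=(O_v\Psi,O_v^\dagger\Psi).$$
The anticommutation relations make $\mathcal J$ an isometry.

Let $\iota$ send the basis of $\mathbb R^{2N_c}$ to the pairs $(\alpha_x,-\beta_x)$ and $(\beta_x,\alpha_x)$, which represent $d^\dagger_{x\uparrow}$ and $d_{x\downarrow}$. Let $Y$ send the same basis to $(q^\dagger_{x\uparrow}\Psi,q_{x\uparrow}\Psi)$ and $-(q_{x\downarrow}\Psi,q^\dagger_{x\downarrow}\Psi)$. With $\hat h=h\oplus(-h)$, the commutator $[H,O_v]$ yields
$$\mathcal{LJ}=\mathcal J\hat h+Y\iota^\dagger .$$
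Put $Q=1-\mathcal{JJ}^\dagger$ and $\mathcal L_Q=Q\mathcal LQ$. Taking the Schur complement gives
$$R^{\rm imp}=R^{\rm imp}(\infty)+Y^\dagger Q(z-\mathcal L_Q)^{-1}QY,\qquad R^{\rm imp}(\infty)=-u\langle n_\downarrow\rangle\sigma_3+S\sigma_1 .$$
This proves causality and the bound on the spectral weight. The required symmetries follow from those of $H$, since $\Psi$ is unique.

The resolvent identity gives $R^{\rm imp}=\mathcal T(1+\mathcal{GT})^{-1}$, with $\mathcal T=R^{\rm imp}(\infty)+Y^\dagger(z-\mathcal L)^{-1}Y$. Define
$$r_{xy}(z)=-u\langle n_\downarrow\rangle\delta_{xy}-\langle q^\dagger_{x\uparrow}\Psi,(\hat H-z)^{-1}q^\dagger_{y\uparrow}\Psi\rangle. \tag{12}$$
By (11), $r$ is forward and $O(\nu)$. On the imaginary axis $\mathcal T_{11}=r+O(\nu^2)$, $\mathcal T_{12}=S+O(\nu^{3/2})$ and $R^{\rm imp}=\mathcal T+O(\nu^2)$.

*Gap.* Let $P$ project on $|\mathcal L|\le\Delta$, and let $P_3$ project on states with at least three quasiparticles. On odd states $\|\hat H^{-1}-H_1^{-1}\|\le C\nu^{1/2}/\Delta$. Moreover $P_3$ commutes with $H_1$, and $H_1\ge3\Delta/2$ on its range. Writing $P_3P=P_3\hat H^{-1}\hat HP$ gives
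$$\|P_3P\|\le\tfrac23\|P_3P\|+C\nu^{1/2}.$$
One-quasiparticle states lie within $O(\|\chi\|)$ of the range of $\mathcal J$. Therefore $\|QP\|\le C\nu^{1/2}$.

Take $v=Qv$ and real $x$ with $|x|\le3\Delta/4$, and put $|v|_*=\||\mathcal L|^{1/2}v\|$. Since $|\mathcal L|\ge\Delta/C$, we have $|Pv|_*\le C\nu^{1/2}|v|_*$. Next,
$$(\mathcal L-x)v=(\mathcal L_Q-x)v+\mathcal J\iota Y^\dagger v .$$
By (10) and (11), $\||\mathcal L|^{-1/2}\mathcal J\iota\|\le C$ and $|Y^\dagger v|\le C\nu^{1/2}|v|_*$. Hence
$$|(1-P)v|_*\le4\||\mathcal L|^{-1/2}(\mathcal L_Q-x)v\|+C\nu^{1/2}|v|_* .$$
Adding the two bounds gives $\Delta\|v\|\le C\|(\mathcal L_Q-x)v\|$, so $x$ is not in the spectrum of $\mathcal L_Q$. ∎

### D. The zero-density limit

Now consider a regular solution. Then $S=0$ and $\overline{\varphi^G_K(0)}=f$. Lemma 3 allows us to use Lemma 1(b) with $\lambda_1\le C\nu$ and $\lambda_2\le C\nu^{3/2}$. The condition $|r_K|\le\Delta/5$ follows from regularity and the maximum principle.

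Taking $\mu_*=\mu$ gives $\nu\le C\delta^3+C\delta\nu$, so $\nu\le C\delta^3$ and $\lambda\le C\delta^4$. The static hole weight is at most $C\Delta^2/(\epsilon+\Delta)^2$. Consequently
$$\eta=O(\delta^4),\qquad p_{xy}(\tau)=\frac n2+O\big(\delta^4(1+\tau)\big). \tag{13}$$
Lemma 1(b) also gives $n=c\delta^3F(t)+O(\delta^4)$, so $\delta$ and $k_F$ are comparable.

**Lemma 4.** *On the imaginary axis, $r_{K=0}(z)=U_{\rm eff}\,n/2+O(\delta^4+\delta^3|z|)$ and $R-R^d=O(\delta^5)$. Moreover $E_0=N_cU_{\rm eff}\,n^2/4+O(\delta^7)$.*

*Proof.* Let $X_{xy}(z)=A_x(H_0-z)^{-1}A_y^\dagger$. By Lemma 2, $\|X\|\le\theta/u$ for $\mathrm{Re}\,z\le0$. The resolvent identity gives
$$A(H_1-z)^{-1}=(1-uX)^{-1}A(H_0-z)^{-1},\qquad u+u^2A(H_1-z)^{-1}A^\dagger=(1/u-X)^{-1}.$$

Put $w_x=b^\dagger_{x\uparrow}|0\rangle$ and $w'_x=b^\dagger_{x\uparrow}b^\dagger_{x\downarrow}|0\rangle$. In (12) and in the eigenvalue equation for $\chi$, replace $\hat H$ by $H_1$, $(B+f)^\dagger$ by $A^\dagger$, and $d_\downarrow\Psi$ by $w$. Each replacement has relative error $O(\delta^{3/2})$ in the norms above. Also $(B+f)|0\rangle=-w'+O(\delta^4)$. We obtain
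$$\begin{aligned}r_0(z)&=-N_c^{-1}\langle w,(1/u-X(z))^{-1}w\rangle+O(\delta^{9/2}),\\ (B+f)\Psi&=-(1-uX(0))^{-1}w'+O(\delta^4),\\ E_0&=-\langle w',(1/u-X(0))^{-1}w'\rangle+O(\delta^7).\end{aligned}\tag{14}$$

For one spin species, define
$$\psi_{xy}(\tau)=a_xe^{-\tau H_0}a_y^\dagger b_y^\dagger|0\rangle=\big[g_{xy}\gamma^\dagger(e^{-\tau h}\beta_y)-\varphi_{xy}\gamma^\dagger(e^{-\tau h}\alpha_y)\big]|0\rangle .$$
By (13), $\|e^{-\tau h}\beta_y-\beta_x\|^2\le C\delta^4(1+\tau)$. We also have $|\varphi_{xy}|\le C\min(\delta^2,\delta^{3/2}g_*^{1/2})$ and $g_*\le C/(1+\tau)$. Therefore
$$\|\psi_{xy}\|\le C\delta^{3/2}g_*,\qquad\psi_{xy}=g_{xy}b_x^\dagger|0\rangle+O(\delta^2),\qquad\langle0|b_x\psi_{xy}\rangle=g_{xy}\frac n2+O(\delta^4).$$

Now $(Xw)_x=\sum_y\int e^{z\tau}g_{xy}\psi_{xy}\,d\tau$ and $(X(0)w')_x=\sum_y\int\psi_{xy}\otimes\psi_{xy}\,d\tau$. Set $\tilde X=X-\Pi_c$. Using Lemma 1(a) and $\int\tau g_*^2\le C$, we find
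$$\|\tilde Xw\|\le C(\delta^2+\delta^{3/2}|z|),\qquad|\langle w,\tilde Xw\rangle|\le C(\delta^4+\delta^3|z|),$$
$$\|\tilde X(0)w'\|\le C\delta^{7/2},\qquad|\langle w',\tilde X(0)w'\rangle|\le C\delta^7 .$$
With $\ell=(1/u-\Pi_c)^{-1}=-U_{\rm eff}+O(\delta)$,
$$(1/u-X)^{-1}=\ell+\ell^2\tilde X+\ell^2\tilde X(1/u-X)^{-1}\tilde X .$$
Inserting this in (14) proves the claims on $E_0$ and on $r_0$ for $|z|\le1$. For $|z|>1$ the claim on $r_0$ follows from $r_0=O(\delta^3)$.

The diagonal entries of $R-R^d$ are $O(\nu^2)$, so it remains to bound $\mathcal T_{12}$. It is the sum of $\langle q_\uparrow^\dagger\Psi,(\hat H-z)^{-1}q_\downarrow\Psi\rangle$ and its spin-reflected partner. By (14), $q_\downarrow\Psi$ is a bounded multiple of $a^\dagger_\uparrow w'$, up to $O(\delta^{7/2})$ in $\|\cdot\|_-$. So, up to $O(\delta^5)$, the matrix element is a bounded multiple of
$$\langle w,(1-uX)^{-1}A(H_0-z)^{-1}a^\dagger_\uparrow w'\rangle .$$
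Since $\|A_xe^{-\tau H_0}a^\dagger_{y\uparrow}w'_y\|=|\varphi_{xy}|\,\|\psi_{xy}\|\le C\delta^{7/2}g_*$, this is $O(\delta^5)$ as well. ∎

Apply Lemma 1(b) again, now with $\mu_*=\mu-U_{\rm eff}\,n/2$. By (8) and Lemma 4, $\lambda=O(\delta^5)$. The relations $f=\overline{\varphi_K^G(0)}$ and $n=2\overline{p_K^G(0)}$ then become Eqs. (5). The double occupancy is $f^2+\|(B+f)\Psi\|^2=f^2+O(\delta^6)$.

For the energy we recover the standard DMFT grand potential [3]. For a one-body Hamiltonian $\mathsf h$, let $\mathsf G=(z-\mathsf h-R)^{-1}$ and $\mathsf G^0=(z-\mathsf h)^{-1}$, with $z=i\omega$. Then
$$\mathsf h(\mathsf G-\mathsf G^0)=z(\mathsf G-\mathsf G^0)-R\mathsf G,\qquad\partial_\omega\mathrm{tr}\ln(1+\mathsf GR)=-i\,\mathrm{tr}(\mathsf G-\mathsf G^0)+\mathrm{tr}\,\mathsf G\,\partial_\omega R .$$
Integrating by parts, with no boundary term because $\mathrm{tr}R(\infty)=0$, gives
$$\int d\omega\,\mathrm{tr}\,\mathsf h(\mathsf G-\mathsf G^0)=\int d\omega\,\big[\mathrm{tr}\ln(1+\mathsf GR)+\mathrm{tr}\,\mathsf G(\omega\partial_\omega R-R)\big].$$

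For the impurity, with $\hat h$ and $\iota R\iota^\dagger$, the left side is $2\pi\langle H_0\rangle$. For the lattice, with $h_\epsilon$ and averaged over $D_K$ and $K$, it is $2\pi[e-\mu n-\Omega_{MF}-\langle V\rangle/N_c]$. The terms containing $\omega\partial_\omega R-R$ agree per site by self-consistency. Subtraction gives
$$e-\mu n=\Omega_{MF}(\mu,\Delta)+\frac{E_0}{N_c}+\int\frac{d\omega}{2\pi}\,\overline{\Big[\int D_K\,\mathrm{tr}\ln(1+G_{K\epsilon}R_K)-\mathrm{tr}\ln(1+G_KR_K)\Big]} .$$

The terms linear in $GR$ cancel. In the rest, replace $G$ by $\hat G$ and $R$ by $R^d$, which costs $O(\delta^7)$ by (8). Each diagonal entry is then analytic in a half-plane and $O(|z|^{-2})$, so it integrates to zero.

Finally, $\Omega_L+\mu n$ is stationary at $(\mu_0,\Delta_0)$ with Hessian $O(\delta)$, and $(\mu,\Delta)$ lies within $O(\delta^3)$ of that point. Equation (4) and Lemma 4 now give (7).

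### E. Existence of regular solutions

Fix $n$ and a large constant $C_*$. Let $\mathcal C$ be the set of triples $(\mu,\Delta,R)$ such that:

- $|\mu-\mu_0|+|\Delta-\Delta_0|\le k_F^{5/2}$;
- $R$ is causal, with $R_{12}(\infty)=0$, spectral weight at most one, and no spectrum in $(-0.7\Delta_0,0.7\Delta_0)$;
- $R$ has a decomposition as in Lemma 1(b), with $\lambda_1=C_*k_F^3$ and $\lambda_2=C_*k_F^{9/2}$.

This set is convex. It is compact for locally uniform convergence off the real axis, by weak compactness of bounded measures and of bounded analytic functions.

Its elements are regular for small $n$. Indeed, for $z$ in the strip and $\omega'=|\omega|+\Delta$, the spectral gap gives
$$\|R(z)-R(i\omega')\|\le C\,|\mathrm{tr}\,\mathrm{Im}R(i\omega')|=O(C_*k_F^3).$$
Lemma 1(b) and (4) then give $\nu\le Ck_F^3$, with $C$ independent of $C_*$ once $n$ is small enough.

Define a map by $R\mapsto R^{\rm imp}-S\sigma_1$ and
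$$(\mu,\Delta)\mapsto(\mu,\Delta)-\mathsf J^{-1}\Big(\overline{\varphi_K^G(0)}/\Delta-1/u,\ \ 2\overline{p^G_K(0)}-n\Big),$$
where $\mathsf J$ is the Jacobian of Leggett's equations at $(\mu_0,\Delta_0)$. By (4) and Lemma 1(b), the new $(\mu,\Delta)$ is within $O(C_*k_F^3)$ of that point. By Lemma 3, the new $R$ satisfies the other conditions if $C_*$ is large enough. So $\mathcal C$ is mapped into itself.

The map is continuous. The functions $\mathcal G(\tau)$, $p^G$ and $\varphi^G$ are continuous by dominated convergence. Ground-state correlators are limits of correlators in the normalized states $e^{-sH}|0\rangle$ as $s\to\infty$. The limit is uniform on $\mathcal C$, since the gap and the overlap with $|0\rangle$ are bounded below. At finite $s$ they are ratios of uniformly convergent Dyson series in the bounded operator $V$, whose terms are Wick determinants of $\mathcal G(\tau)$.

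Schauder's theorem gives a fixed point. There $\overline{\varphi_K^G(0)}=f$, the density is $n$, and $G_{\rm imp}=(G^{-1}-S\sigma_1)^{-1}$. We have $(G\sigma_1G)_{12}=G_{12}^2-|G_{11}|^2$, so the $L^2$ estimate in the proof of Lemma 1(a) gives
$$\langle B+f\rangle=-S\,[\Pi_c+O(\delta)].$$
Thus $S=uS\,[\Pi_c+O(\delta)]$, which forces $S=0$. The fixed point is a regular solution, and the theorem is proved. ∎

## V. Results

### A. Rescaled quantities

Dividing (7) by $\frac35nE_F$ gives, throughout the crossover,
$$\xi=\xi_0+k_F\Big[\frac{5\pi}{16}\tilde\mu\tilde\Delta^2\,r_e+\frac{10}{9\pi}\,a_c\Big]+O(k_F^2). \tag{15}$$
At unitarity, Eqs. (6) and (15) give, up to $O(n^{2/3})$,
$$\begin{aligned}\xi&=0.5906+k_F(0.2732\,r_e+0.3537\,a_c),\\ \mu/E_F&=0.5906+k_F(0.3278\,r_e+0.4244\,a_c),\\ \Delta/E_F&=0.6864-0.0610\,k_Fr_e .\end{aligned}$$
The first two slopes are in the ratio $5:6$, as $\mu=de/dn$ requires. They were derived separately, so this is a check.

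Static MF obeys the same formulas with $a_c$ replaced by the Born length $a_B=-m/4\pi\Pi$. Since $a_c<a_B$, DMFT lies strictly below static MF in energy at small density, on every lattice. Its order parameter agrees with the static one to order $n^{1/3}$. The potential energy per particle is $-\Delta^2/un$ to leading order, which gives the coefficient of the $n^{1/3}$ law observed in Ref. [5].

For $L=1$, the three lattices of Ref. [5] give the following.

- **Semicircular DOS** of unit half-bandwidth. Here $m=(4\pi)^{2/3}$, $\Pi=1$, $J=-2$ and $\Pi_c=4-32/3\pi$.
- **Lattice gas** with cutoff $\Lambda=k_c^2/2m$, where $k_c^3=6\pi^2$. Here $\Pi=3/2\Lambda$, $\Pi_c=9(1-\pi/4)/2\Lambda$ and $r_e=4/\pi k_c$.
- **Cubic lattice.** Here $\Pi=mW_3/6$ and $\Pi_c=mW_6/6$, where $W_d$ is the mean number of visits to the origin of the simple random walk on $\mathbb Z^d$. The known values are $W_3=1.51639$ and $W_6=1.11696$ [15], and $r_e=-0.3057$ [7].

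| Lattice | $r_e$ | $a_B$ | $a_c$ | $d\xi/dk_F$, static MF | $d\xi/dk_F$, DMFT |
|---|---|---|---|---|---|
| Semicircular | 0.430 | −0.430 | −1.088 | −0.035 | −0.267 |
| Lattice gas | 0.327 | −0.403 | −1.131 | −0.053 | −0.311 |
| Cubic | −0.306 | −0.315 | −1.195 | −0.195 | −0.506 |

The first two static slopes agree with the fitted values $-0.034$ and $-0.052$ of Ref. [6]. The DMFT slopes are much larger. For the semicircular DOS the linear term is still 14% of $\xi_0$ at $n=10^{-3}$. The cubic lattice has the steepest approach, mainly because its effective range is negative and adds to the effect of $a_c$.

### B. Dependence on the cluster size

Let $\epsilon_k$ be smooth, even and periodic, vanishing only at $k=0$, where $\epsilon_k=k^2/2m+O(k^4)$. In (3), rescale momenta by $2\pi/L$, so that the patches become unit cubes $Q_j$ centered at $j\in\mathbb Z^3$.

The term with $j\ne0$ is at most $CL^2/|j|^4$. The central term is dominated by the integrable function $CL^2(x^{-2}+x'^{-2})$. Dominated convergence gives $L(\Pi-\Pi_c)\to m\kappa/8\pi^2$, that is,
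$$\lim_{L\to\infty}\frac{a_c}L=-\frac{2\pi}\kappa,\qquad\kappa=\sum_{j\in\mathbb Z^3}\int_{Q_j}\!d^3x\int_{Q_j}\!d^3x'\,\frac{(x^2-x'^2)^2}{x^2x'^2(x^2+x'^2)}<\infty. \tag{16}$$
The constant $\kappa$ does not depend on the lattice.

For every fixed cluster the zero-density limit is Leggett's, and for large $L$ the slope in (15) behaves as $-20L/9\kappa$. Enlarging the cluster therefore makes the final return to mean-field steeper. This identifies $k_FL$ as the natural parameter of the crossover, although our error bounds are not uniform in $L$.

## VI. Summary and conclusions

We have solved the superfluid DMFT and DCA equations in the dilute regime through order $n^{1/3}$, with a relative remainder $O(n^{2/3})$. The result proves the collapse to static mean-field proposed in Ref. [5], and extends it to every finite DCA cluster. It also carries the static expansion of Ref. [6] to the full dynamical theory, for a general DOS. The lattice enters through two lengths, $r_e$ and $a_c$, both given by integrals over the DOS.

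The theorem concerns these self-consistent equations and does not determine the exact $\xi$ of the unitary gas. It covers every regular solution, but does not assert uniqueness or describe the normal branch. Its practical consequence is that a zero-density extrapolation of this branch at fixed cluster size converges to $\xi=0.5906$. To obtain anything else, the cluster must grow as the density is lowered.

## References

[1] A. J. Leggett, in *Modern Trends in the Theory of Condensed Matter* (Springer, Berlin, 1980).

[2] J. Carlson, S. Gandolfi, K. E. Schmidt and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).

[3] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[4] N. Barnea, arXiv:0803.1349.

[5] A. Privitera, M. Capone and C. Castellani, arXiv:0909.1298.

[6] A. Privitera and M. Capone, Phys. Rev. A **85**, 013640 (2012), arXiv:1112.0587.

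[7] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012), arXiv:1204.3204.

[8] M. H. Hettler, M. Mukherjee, M. Jarrell and H. R. Krishnamurthy, Phys. Rev. B **61**, 12739 (2000).

[9] S.-Q. Su, D. E. Sheehy, J. Moreno and M. Jarrell, arXiv:0912.3476.

[10] V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958); J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963).

[11] M. Keller, W. Metzner and U. Schollwöck, Phys. Rev. B **60**, 3499 (1999); Phys. Rev. Lett. **86**, 4612 (2001).

[12] Y. Goto, arXiv:2612.22150.

[13] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[14] É. Cancès, A. Kirsch and S. Perrin-Roussel, arXiv:2406.03384.

[15] S. R. Finch, *Mathematical Constants* (Cambridge University Press, 2003), Sec. 5.9.
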